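\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A computable model of $\C(t)$]{Hilbert's Tenth Problem for a computable elementary subfield of $\C(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a computable algebraically closed field $k \subseteq \C$
such that $k(t)$ is an elementary subfield of $\C(t)$ and
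Hilbert's Tenth Problem over $k(t)$ has a negative answer,
already for equations in two unknowns.
The negative answer holds for the function field of every curve
over $k$ or over $k \cap \R$.
Our equations have coefficients in a field that is not finitely generated;
the problem for coefficients in $\Z[t]$ remains open.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}
\label{introduction}

Hilbert's Tenth Problem over a ring asks for an algorithm that tells
which polynomial equations over the ring have solutions in it.
Matijasevi\v{c}~\cite{matijasevic} proved that there is none over $\Z$,
and Poonen~\cite{poonen} proved the same over certain subrings of $\Q$
in which a density~$1$ set of primes is inverted.
A negative answer over $\Q$ was recently announced by OpenAI~\cite{openai}.
Bhargava and Burungale then showed that $\Z$ is diophantine over $\Q$,
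and, using the announced proof of the $abc$ conjecture,
over every number field \cite{bb1},\cite{bb2}.

Among function fields, the answer is known to be negative
for $\R(t)$~\cite{denef},
for function fields of real curves with real points~\cite{moretbailly},
for $\F_q(t)$ \cite{pheidas},\cite{videla},
and for $\C(t_1,t_2)$~\cite{kimroush}.
The outstanding case is $\C(t)$.
The proofs just cited in characteristic~$0$ detect the order of vanishing
of a function by means of quadratic forms.
This cannot work over $\C(t)$, where every conic has a point,
or over the function field of a real curve without real points,
where the same is true.
It was shown only this year that the first-order theory of $\C(t)$
is unstable \cite{cfty},\cite{dembnerfranklin},
and whether that theory is decidable is unknown.

Because $\C(t)$ is uncountable, one must say how the coefficients
of an equation are to be given.
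There are three standard choices.
One can allow only coefficients in $\Z[t]$.
One can pass to a countable field whose elements are encoded
for a Turing machine, and allow all coefficients in that field;
this is how the problem over a general ring is posed in~\cite{poonen}.
Or one can allow all coefficients in $\C(t)$, and use machines
that compute with real numbers, in the sense of
Blum, Shub, and Smale~\cite{bss}.
We give negative answers in the second setting, for a suitable encoding,
and in the third.
We have not been able to settle the first, which is the most important.

\begin{definition}
An {\em encoding} of a countably infinite field $F$ is a bijection
$\Z_{>0} \to F$ under which addition and multiplication
become computable functions.
If $F$ is ordered, we require also that the order be decidable.
\end{definition}

An encoding of $F$ induces an encoding of each finitely generated extension
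of $F$, once generators and relations have been fixed.
We always encode such extensions in this way.
A {\em function field} over $F$ will mean
a finitely generated extension of transcendence degree~$1$.

\begin{theorem}
\label{main}
There exist a real closed field $R \subseteq \R$
and an encoding of the ordered field $R$
such that the following hold for $k=R(\sqrt{-1})$:
\begin{enumerate}
\item\label{firstpart}
The field $k(t)$ is an elementary subfield of $\C(t)$.
\item\label{secondpart}
There is an algorithm that decides whether an element of $k$
is algebraic over $\Q$.
\item\label{thirdpart}
For every function field $K$ over $k$ or over $R$,
Hilbert's Tenth Problem over $K$ has a negative answer,
already for equations in two unknowns.
\end{enumerate}
For $K=k(t)$, there is no algorithm even for the equations
\[
	x(x-1)(x-a)\,y^2 = t(t-1)(t-b), \qquad a,b \in R.
\]
\end{theorem}

\begin{theorem}
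\label{machine}
Let $K$ be a function field over $\C$ or over $\R$.
No Blum--Shub--Smale machine over $\R$ decides which
equations in two unknowns over $K$ have solutions in $K$.
\end{theorem}

\begin{remark} \hfill
\begin{enumerate}
\item[(i)]
By part~\eqref{firstpart}, an equation over $k(t)$ is solvable in $k(t)$
if and only if it is solvable in $\C(t)$.
So part~\eqref{thirdpart} is also a statement about solvability in $\C(t)$.
\item[(ii)]
Two unknowns is the least possible number in Theorem~\ref{main},
because polynomials in one variable over $K$
can be factored effectively~\cite{frohlichshepherdson}.
\item[(iii)]
The encoding reveals a great deal about the coefficients.
One can approximate them to any precision,
and, by Tarski's theorem, decide any first-order statement
about them in $\R$ or in $\C$.
But one cannot decide whether two elements of $k$
are algebraically dependent, and the proof relies on this.
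It says nothing about an encoding of $k$ with a computable
transcendence basis, or about the first-order theory of $\C(t)$.
\end{enumerate}
\end{remark}

Our proof combines two older ideas.
The first is that points on a quadratic twist of a constant elliptic curve
correspond to maps between curves.
Denef~\cite{denef} used this to obtain a diophantine copy of the group $\Z$.
It also makes certain countable unions of subvarieties of $\C^n$
definable in $\C(t)$.
Scanlon~\cite{scanlon} studied such sets, and showed that
$\C$ with a predicate for the singular moduli nevertheless
has a decidable theory.
The second idea is to build a computable field in stages,
postponing the decision whether its generators satisfy a relation.
It goes back to Fr\"ohlich and Shepherdson~\cite{frohlichshepherdson},
and was developed by Metakides and Nerode~\cite{metakidesnerode}.

The plan is as follows.
The displayed equation is solvable when $(a,b)$ lies on one of a dense family
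of real arcs of modular curves,
and is unsolvable when $a$ and $b$ are algebraically independent.
We specify points $(a_n,b_n)$ by enclosing them in shrinking rectangles.
If the $n$th Turing machine halts, we confine $(a_n,b_n)$ to such an arc.
Density of the arcs lets us keep all earlier decisions about signs,
and the growth of their degrees lets us keep all earlier decisions
about transcendence.

%****************************************************************************
\section{Elliptic curve setup}
\label{setup}

Let $f_a(x)=x(x-1)(x-a)$.
For $a \ne 0,1$, let $E_a$ be the elliptic curve $y^2=f_a(x)$.
Its $j$-invariant is
\[
	j(a) = 256\,\frac{(a^2-a+1)^3}{a^2(a-1)^2},
\]
a rational function of degree~$6$ in $a$.
Let $I$ be the open interval $(0,1)$.

We call a subset of $\R^m$, or a function, {\em definable}
if it is given by a formula without parameters
in the language of ordered fields.
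We will use quantifier elimination, Tarski's decision procedure,
and cylindrical decomposition for such sets; see~\cite{bpr}.
A {\em rectangle} is a product of two nonempty open subintervals of $I$
with rational endpoints.
An {\em arc} is a set $\{\,(\alpha(b),b) : b \in J\,\}$,
where $J$ is such a subinterval
and $\alpha \colon J \to I$ is continuous and definable.

For $N \in \Z_{>0}$, let $\Lambda_N$ be the set of $(a,b) \in I^2$
for which there exist $g,h \in \R(X)$ of degree at most $N$,
with $h \ne 0$, such that
\begin{equation}
\label{identity}
	f_a(g(X)) = f_b(X)\,h(X)^2.
\end{equation}
This set is definable, by a formula that can be computed from $N$.

\begin{lemma}
\label{periods}
There is a homeomorphism $\rho \colon I \to \R_{>0}$
with the following property.
If $\rho(a)/\rho(b)=m/n$ with $m$ and $n$ coprime positive integers,
then there is an isogeny $E_b \to E_a$ over $\R$
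whose kernel is cyclic of order $mn$,
and $(a,b) \in \Lambda_{2mn}$.
\end{lemma}

\begin{proof}
For $a \in I$, define
\[
	\omega(a) = 2\int_0^a \frac{dx}{\sqrt{f_a(x)}}
	= 4 \int_0^{\pi/2} \frac{d\theta}{\sqrt{1-a\sin^2\theta}}.
\]
The substitution $x \mapsto 1-x$ gives
$2\int_a^1 dx/\sqrt{-f_a(x)} = \omega(1-a)$.
Hence the period lattice of $dx/y$ on $E_a$ is
$L_a = \omega(a)\,(\Z + \Z\, i\rho(a))$, where $\rho(a)=\omega(1-a)/\omega(a)$.
The function $\omega$ is continuous and strictly increasing,
with limits $2\pi$ at $0$ and $\infty$ at $1$.
Thus $\rho$ is a homeomorphism onto $\R_{>0}$.

Suppose that $m\rho(b)=n\rho(a)$.
Multiplication by the real number $m\,\omega(a)/\omega(b)$
maps $L_b$ onto $\omega(a)\,(m\Z + n\Z\, i\rho(a))$,
a sublattice of $L_a$ with quotient $\Z/m\Z \times \Z/n\Z \simeq \Z/mn\Z$.
The resulting isogeny commutes with complex conjugation,
so it is defined over $\R$.
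It commutes with $-1$, so it has the form $(X,Y) \mapsto (g(X),Yh(X))$
with $g,h \in \R(X)$ satisfying~\eqref{identity}.
Here $g$ has degree $mn$.
Pulling back $dx/y$ shows that $h$ is a nonzero constant multiple of $g'$,
so $h$ has degree at most $2mn$.
\end{proof}

\begin{proposition}
\label{arcs}
Let $Q$ be a rectangle, and let $D \in \Z_{>0}$.
Then there exist $N$ and an arc $A \subseteq Q \cap \Lambda_N$
such that no nonzero polynomial of degree at most $D$
vanishes at infinitely many points of $A$.
\end{proposition}

\begin{proof}
The values of $\rho(a)/\rho(b)$ on $Q$ fill an open interval.
Choose in it a fraction $m/n$ in lowest terms with $mn>6D$,
and let $\alpha(b)=\rho^{-1}(m\rho(b)/n)$.
For $b$ in some nonempty open interval,
the point $(\alpha(b),b)$ belongs to $Q$.
By Lemma~\ref{periods}, it belongs also to $\Lambda_{2mn}$ and to the curve
\[
	\Gamma \colon \quad \Phi_{mn}(j(a),j(b))=0,
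\]
where $\Phi_{mn}$ is the modular polynomial.
Recall that $\Phi_{mn}$ has integer coefficients, is irreducible over $\C$,
and has degree at least $mn$ in each variable~\cite[Chapter~5, \S2]{lang}.
Outside finitely many values of $b$,
the set $\Gamma \cap I^2$ is a finite disjoint union of graphs
of continuous definable functions of $b$.
Since $\alpha$ is continuous, it agrees with one of these functions
on a smaller interval with rational endpoints.
Let $A$ be the corresponding arc.

If a nonzero polynomial of degree at most $D$ vanished at infinitely many
points of $A$, then $\Gamma$ would have an irreducible component $Z$ over $\C$
of degree at most $D$.
The map $j \times j$ sends $Z$ dominantly to the irreducible curve $\Phi_{mn}=0$.
A general $c \in \C$ equals $j(b)$ for six values of $b$,
and above each of them $Z$ has at most $D$ points.
So $\Phi_{mn}(X,c)$ would have at most $6D$ distinct roots.
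But for general $c$ it has at least $mn$.
\end{proof}

%****************************************************************************
\section{The equation}
\label{S:equation}

In this section, $F$ is a real closed subfield of $\R$,
or is obtained from one by adjoining $\sqrt{-1}$.
Let $\Fbar=F(\sqrt{-1})$, and let $K$ be a function field over $F$.
Fix a place of $K/F$, and let $u \in K$ be a uniformizer there.
The compositum $K\Fbar$ is the function field of a smooth projective curve $B$
over $\Fbar$, and $u$ has a simple zero on $B$.
Choose a finitely generated field $F_0 \subseteq \Fbar$
over which $B$ and $u$ are defined.
If $K=F(t)$, we take $u=t$ and $F_0=\Q$.
For $a,b \in F \cap I$, consider the equation
\begin{equation}
\label{equation}
	f_a(x)\,y^2 = f_b(u).
\end{equation}

\begin{proposition} \hfill
\label{solvability}
\begin{enumerate}
\item[(a)]
If $(a,b) \in \Lambda_N$ for some $N$,
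then \eqref{equation} has a solution in $K$.
\item[(b)]
If \eqref{equation} has a solution in $K$,
then $a$ is algebraic over $F_0(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)
The real closed field $F \cap \R$ is an elementary subfield of $\R$,
so the functions $g$ and $h$ in~\eqref{identity}
can be chosen to have coefficients in $F$.
Since $u$ is transcendental over $F$,
we may take $x=g(u)$ and $y=1/h(u)$.

(b)
Let $(x,y)$ be a solution; then $y \ne 0$.
The function $f_b(u)$ has a simple zero on $B$,
so it is not a constant times a square in $K\Fbar$.
Hence $x$ is nonconstant,
and adjoining $\sqrt{f_b(u)}$ defines a connected double cover $B_b \to B$.
The point $(x,\sqrt{f_b(u)}/y)$ gives a nonconstant map $B_b \to E_a$,
so over $\Fbar$ the curve $E_a$ is a quotient of the Jacobian of $B_b$.

That Jacobian is defined over the algebraic closure $\Omega$ of $F_0(b)$.
In characteristic~$0$, every closed subgroup of an abelian variety
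is the Zariski closure of its torsion points.
Thus the kernel of the quotient map is defined over $\Omega$,
and so is the quotient.
It follows that $j(a) \in \Omega$, and hence that $a \in \Omega$.
\end{proof}

%****************************************************************************
\section{Cells}
\label{cells}

A {\em cell} is a product $C=\prod_{n \ge 1} C_n$
in which each $C_n$ is a rectangle or an arc,
and $C_n=I^2$ for all but finitely many $n$.
We give $C$ the product topology.
An {\em open subcell} of $C$ is a cell obtained by shrinking
finitely many of the rectangles and of the intervals underlying the arcs.
The open subcells form a basis for the topology of $C$.

A {\em test function} is a definable function $\R^{2m} \to \R$, for some $m$,
viewed as a function on $\prod_{n \ge 1} \R^2$
that depends only on the first $m$ factors.
A test function is {\em nowhere constant} on $C$
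if it is constant on no nonempty open subset of $C$.
This condition involves only finitely many factors, and is first-order,
so it can be decided from formulas for the function and the cell.
It is inherited by open subcells.

\begin{lemma}
\label{shrink}
For every cell $C$ and test function $G$, there is an open subcell of $C$
on which $G$ has constant sign (positive, zero, or negative)
and is either constant or nowhere constant.
\end{lemma}

\begin{proof}
A finite product of rectangles and arcs is definably homeomorphic
to an open box in some $\R^d$.
So one of the three semialgebraic sets into which the sign of $G$
divides $C$ contains an open subcell.
If $G$ fails to be nowhere constant on that subcell,
then it is constant on a smaller one.
\end{proof}

\begin{lemma}
\label{specialize}
Let $C$ be a cell whose factor $C_w$ is a rectangle,
and let $G_1,\dots,G_r$ be test functions that are nowhere constant on $C$.
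Then there exist $N$ and an arc $A \subseteq C_w \cap \Lambda_N$
such that $G_1,\dots,G_r$ are nowhere constant
on the cell obtained from $C$ by replacing $C_w$ by $A$.
\end{lemma}

\begin{proof}
Discard the factors other than $C_w$ on which no $G_i$ depends,
and identify the product of the rest with $C_w \times U$,
where $U$ is an open box with coordinates $z$.
By quantifier elimination, the condition $G_i(a,b,z)=c$
is a Boolean combination of sign conditions
on finitely many polynomials $P_{i\nu}(a,b,z,c)$.
For fixed $c \in \R$, let $P_{i,c}$ be the product of those
$P_{i\nu}(\,\cdot\,,c)$ that are not identically zero.
A point of the level set $G_i=c$ at which $P_{i,c} \ne 0$
would be an interior point of that set, and there are none.
So each level set of each $G_i$ lies in the zero set of a nonzero polynomial
of degree at most $D$, where $D$ is independent of $i$ and $c$.

Apply Proposition~\ref{arcs} to $C_w$ and $D$ to obtain $N$ and $A$.
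Suppose that some $G_i$ is constant on $A' \times U'$,
where $A' \subseteq A$ and $U' \subseteq U$ are nonempty and open.
Then a nonzero polynomial $P(a,b,z)$ of degree at most $D$
vanishes on $A' \times U'$.
For some $z_0 \in U'$, the polynomial $P(a,b,z_0)$ is nonzero.
It vanishes on the infinite set $A'$, contrary to the choice of $A$.
\end{proof}

%****************************************************************************
\section{Construction of the $a_n$ and $b_n$}
\label{construction}

Let $W \subseteq \Z_{>0}$ be the halting set,
and let $w_1,w_2,\dots$ be a computable enumeration of $W$ without repetitions.
Let $G_1,G_2,\dots$ be a computable list of all formulas
that define test functions.
Let $C^0=\prod_{n \ge 1} I^2$.
For $s \ge 1$, we obtain a cell $C^s \subseteq C^{s-1}$ in two steps:
\begin{enumerate}
\item
Replace the rectangle $C^{s-1}_{w_s}$ by an arc contained in it
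and in some $\Lambda_N$,
in such a way that each of $G_1,\dots,G_{s-1}$
that was nowhere constant on $C^{s-1}$ remains nowhere constant.
\item
Pass to an open subcell $C^s$ on which $G_s$ has constant sign
and is either constant or nowhere constant,
and such that for each $n \le s$,
the closure of $C^s_n$ in $\R^2$ is contained in $C^{s-1}_n$
and has diameter at most $1/s$.
\end{enumerate}

\begin{proposition}
\label{computable}
There is a computable sequence $C^0,C^1,\dots$ as above.
The intersection of the $C^s$ consists of one point
$p=((a_1,b_1),(a_2,b_2),\dots)$.
\end{proposition}

\begin{proof}
By induction, the factors of $C^{s-1}$ that are arcs
are exactly those indexed by $w_1,\dots,w_{s-1}$.
So Lemma~\ref{specialize} makes step~(1) possible.
Lemma~\ref{shrink}, followed by further shrinking, makes step~(2) possible.
The candidates in each step are described by finitely many
integers, rational numbers, and formulas,
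and Tarski's procedure decides whether a candidate meets the requirements.
We take the first one that does.
The last assertion holds because in each factor the closures
eventually form a nested sequence of nonempty compact sets
with diameters tending to $0$, each contained in the preceding $C^s_n$.
\end{proof}

\begin{proposition} \hfill
\label{properties}
\begin{enumerate}
\item[(a)]
The sign of $G_s(p)$ is a computable function of $s$.
\item[(b)]
The number $G_s(p)$ is algebraic if and only if $G_s$ is constant on $C^s$.
\item[(c)]
If $n \in W$, then $(a_n,b_n) \in \Lambda_N$ for some $N$.
\item[(d)]
The numbers $a_n$ and $b_n$, for all $n \notin W$ together,
are algebraically independent over $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)
It is the sign of $G_s$ on $C^s$.

(b)
If $G_s$ is constant on $C^s$, then its value there is a definable real number,
and so is algebraic.
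Otherwise $G_s$ is nowhere constant on $C^s$,
and by construction it is nowhere constant on all the later cells.
Let $c$ be a real algebraic number.
The test function $G_s-c$ is defined by infinitely many formulas,
so it equals $G_{s'}$ for some $s'>s$.
It has constant sign on $C^{s'}$, and is not constant there,
so the sign is nonzero.
Thus $G_s(p) \ne c$.

(c)
This is ensured by step~(1) at the stage $s$ with $w_s=n$.

(d)
A nonzero polynomial over $\Q$ in the coordinates indexed by integers
$n \notin W$ is one of the $G_s$.
The corresponding factors of $C^s$ are rectangles,
so $G_s$ does not vanish identically on $C^s$.
Since its sign is constant there, $G_s(p) \ne 0$.
\end{proof}

%****************************************************************************
\section{Proofs of Theorems~\ref{main} and~\ref{machine}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=\{\,G_s(p) : s \ge 1\,\}$.
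This set contains the $a_n$ and $b_n$, and is closed under definable functions.
In particular it is closed under the field operations,
under square roots of positive elements,
and under taking the least real root of a monic polynomial of odd degree.
So $R$ is a real closed field.
Indices for $G_s \pm G_{s'}$ and $G_sG_{s'}$ can be computed from $s$ and $s'$,
so by Proposition~\ref{properties}(a),
we can decide equalities and inequalities between the $G_s(p)$.
Deleting repetitions from the list $G_1(p),G_2(p),\dots$
therefore gives an encoding of the ordered field $R$.
The map $n \mapsto (a_n,b_n)$ is computable in this encoding.

The complement of $W$ is infinite, so by Proposition~\ref{properties}(d),
the algebraically closed field $k=R(\sqrt{-1})$
has infinite transcendence degree over $\Q$.
To prove part~\eqref{firstpart}, we use the Tarski--Vaught test.
Suppose that $\phi(z,c)$ holds in $\C(t)$,
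where $\phi$ is a first-order formula, $z \in \C(t)$,
and $c$ is a tuple from $k(t)$.
Choose finitely generated fields $k_0 \subseteq k$
and $k_0 \subseteq k_1 \subseteq \C$
such that $c$ is a tuple from $k_0(t)$ and $z \in k_1(t)$.
There is an embedding $k_1 \to k$ over $k_0$.
It extends to an automorphism $\sigma$ of $\C$,
and then to an automorphism of $\C(t)$ fixing $t$.
Now $\sigma(z) \in k(t)$, and $\phi(\sigma(z),c)$ holds in $\C(t)$,
as required.

An element of $k$ is algebraic if and only if
its real and imaginary parts are.
So part~\eqref{secondpart} follows from
Propositions \ref{computable} and~\ref{properties}(b).

For part~\eqref{thirdpart}, choose $u$ and $F_0$ for $K$
as in Section~\ref{S:equation}.
Let $W'$ be the set of $n$ for which
\[
	f_{a_n}(x)\,y^2 = f_{b_n}(u)
\]
has a solution in $K$.
By Propositions \ref{properties}(c) and~\ref{solvability}(a),
$W \subseteq W'$.
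Suppose that $n_1,\dots,n_r$ are distinct elements of $W'-W$.
The $2r$ numbers $a_{n_i},b_{n_i}$ are algebraically independent
by Proposition~\ref{properties}(d),
and are algebraic over $F_0(b_{n_1},\dots,b_{n_r})$
by Proposition~\ref{solvability}(b).
Hence $2r \le \trdeg(F_0/\Q) + r$.
Thus $W'-W$ is finite, and $W'$ is not recursive.
Since the $n$th equation can be computed from $n$,
no algorithm decides which of these equations are solvable.
For $K=k(t)$ they are of the form stated in the theorem,
and then $W'=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{machine}]
Choose $u$ and $F_0$ for $K$ as in Section~\ref{S:equation}.
A machine as in the theorem would yield one that takes $(a,b) \in I^2$
as input and decides whether \eqref{equation} is solvable in $K$.
Let $F_1 \subseteq \R$ be the field generated by
its finitely many machine constants.
Run it on a pair $(a,b)$ that is algebraically independent over $F_0F_1$.
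By Proposition~\ref{solvability}(b), it answers NO.
Before doing so, it tests the signs of finitely many
rational functions over $F_1$ at $(a,b)$.
Each of these either is identically zero or is nonzero at $(a,b)$.
So the machine follows the same path for every input
in some rectangle containing $(a,b)$.
By Propositions \ref{arcs} and~\ref{solvability}(a),
the answer is wrong for some input in that rectangle.
\end{proof}

Over a field given by finitely many generators and relations,
the geometric Picard number of a smooth projective variety is computable
if one assumes the Tate conjecture~\cite{ptvl}.
Our last result shows that an encoding of the ground field
cannot take the place of the generators and relations.

\begin{corollary}
For the encoded field $k$ of Theorem~\ref{main},
no algorithm computes the Picard number of an abelian surface over $k$.
\end{corollary}

\begin{proof}
The Picard number of $E_{a_n} \times E_{b_n}$ is
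$2$ plus the rank of $\Hom(E_{b_n},E_{a_n})$.
If $n \in W$, then \eqref{identity} gives a nonconstant map
$E_{b_n} \to E_{a_n}$, so the rank is positive.
If $n \notin W$, then $j(a_n)$ and $j(b_n)$ are algebraically independent,
so the rank is $0$.
\end{proof}

\end{document}
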